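\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\title{Tilings for shifted beta-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\maketitle
\begin{abstract}
For a Pisot number $\beta$, the Rauzy fractals of the map $x\mapsto\pm\beta x \bmod 1$ on $[\ell,\ell+1)$ cover the contracting space, but they need not tile it.
For the slope $\beta$ with $\beta^d=a\beta^{d-1}+\dots+a$, we determine the covering degree for all $a$, $d$ and~$\ell$, which answers two questions of Hejda.
We prove the tiling property, for both signs and all~$\ell$, for two classes of Pisot numbers of arbitrary degree.
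For every Pisot number, a generic covering is either a tiling or has multiplicity at least $\beta-1$.
\end{abstract}

\section{Introduction}
Tilings of the contracting space of a Pisot number $\beta$ go back to Rauzy~\cite{Rau} and Thurston~\cite{Thu}.
For the greedy $\beta$-transformation, Akiyama~\cite{Aki} showed that the \emph{Rauzy fractals} tile if and only if $\beta$ has the \emph{weak finiteness property}; see~\cite{MS} for non-units.
This property was established for polynomials with descending coefficients in~\cite{FS}, for polynomials with a dominant coefficient in~\cite{ARS}, and for all Pisot numbers by Barge~\cite{Bar}.

Much less is known about the \emph{shifted transformations}
\[
T_{\theta,\ell}:\,[\ell,\ell+1)\to[\ell,\ell+1),\quad x\mapsto\theta x-\lfloor\theta x-\ell\rfloor,\qquad \theta\in\{\beta,-\beta\},\ \ell\in\R,
\]
which are, up to conjugacy, all the maps $x\mapsto\pm\beta x+\alpha\bmod 1$.
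They include the symmetric $\beta$-transformation~\cite{AS}, with $\theta=\beta$ and $\ell=-\frac12$, and the $(-\beta)$-transformation~\cite{IS}, with $\theta=-\beta$ and $\ell=\frac{-\beta}{\beta+1}$.
For Pisot units and positive slope, Kalle and Steiner~\cite{KS} proved that the Rauzy fractals form a multiple tiling, and they found two symmetric transformations with \emph{covering degree}~$2$; the definitions are given in Section~\ref{sec:tiles}.
For the symmetric transformation in the $d$-bonacci base, the covering degree is a multiple of $d-1$ by~\cite{RWY}, and Hejda~\cite{Hej} proved that it equals $d-1$.

Hejda asked which degrees occur in the $d$-bonacci base between the symmetric case $\ell=-\frac12$ and the greedy case $\ell=0$.
He also asked for the degree of the symmetric transformation when $\beta^d=a\beta^{d-1}+\dots+a$ with $a\ge2$.
Our first theorem answers both questions.

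\begin{theorem}\label{t:bonacci}
Let $\beta>1$ be a root of $x^d-ax^{d-1}-\dots-ax-a$, with integers $d\ge2$, $a\ge1$.
\begin{enumerate}
\item If $a\ge2$, then $T_{\beta,\ell}$ and $T_{-\beta,\ell}$ have covering degree $1$ for all $\ell\in\R$.
\item If $a=1$, then $T_{\beta,\ell}$ has covering degree $d-1$ for
$\ell\in\big[-\frac1\beta,\frac1\beta-1\big]+\frac1{\beta-1}\Z$,
and covering degree $1$ for all other~$\ell$.
\end{enumerate}
\end{theorem}

For the two classical types of polynomials, the tiling property depends neither on the shift nor on the sign, as soon as $\beta>3$.

\begin{theorem}\label{t:classes}
Let $\beta>3$ be a Pisot number with minimal polynomial $x^d-b_1x^{d-1}-\dots-b_d$ and other conjugates $\beta_2,\dots,\beta_d$. Assume that
\begin{enumerate}
\item[(a)] $\operatorname{Re}\prod_{i=2}^d(1-\beta_iz)>1/\beta$ for $|z|=1$, which is true if $b_1\ge2+\sum_{i=2}^d|b_i|$, or that
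\item[(b)] $b_1\ge b_2\ge\dots\ge b_d\ge1$.
\end{enumerate}
Then $T_{\beta,\ell}$ and $T_{-\beta,\ell}$ have covering degree $1$ for all $\ell\in\R$.
\end{theorem}

For an arbitrary Pisot number, we show that small covering degrees other than $1$ cannot occur.
Here $\mathcal T_s$ is the family of Rauzy fractals indexed by the coset $s+\Z[\beta^{-1}]$; the family considered in~\cite{KS,Hej} is~$\mathcal T_0$.

\begin{theorem}\label{t:gap}
Let $\beta$ be a Pisot number, $\theta=\pm\beta$ and $\ell\in\R$.
Either $T_{\theta,\ell}$ has covering degree~$1$, or each point of the contracting space lies in at least $\beta-1$ tiles of $\mathcal T_s$.
The latter is meant for all $s$ if $\theta>0$, and for all but countably many $s$ if $\theta<0$.
\end{theorem}

In particular, covering degree $2$ is possible only for $\beta\le3$.

The proofs follow the difference of two orbits.
It evolves by a set-valued shift radix system, as in the theory of sets of witnesses~\cite{ABPT} and in the treatment of addition in negative base in~\cite{KSV}.
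Each difference has up to two successors, and the task is to choose between them by moving the orbits.
Section~\ref{sec:tiles} reduces the tiling property to the merging of orbits.
Theorem~\ref{t:gap} and part~(a) of Theorem~\ref{t:classes} are proved in Section~\ref{sec:coincidence}, the other results in Section~\ref{sec:descending}.

\section{Rauzy fractals}\label{sec:tiles}
Let $\beta$ be a Pisot number, $\theta=\varepsilon\beta$ with $\varepsilon=\pm1$, and $T=T_{\theta,\ell}$.
We identify $I=[\ell,\ell+1)$ with $\T=\R/\Z$ and call the point $\ell\in\T$ the \emph{cut}.
Lebesgue measure is denoted by $|\cdot|$.

The \emph{contracting space} $H$ is the product of the completions of $\mathbb Q(\beta)$ at the places $v$ with $|\beta|_v<1$; for a unit, $H\simeq\R^{d-1}$.
Let $\delta:\mathbb Q(\beta)\to H$ be the diagonal embedding.
Multiplication by $\theta$ contracts $H$ and divides its Haar measure $\mu$ by~$\beta$.
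The ring $\Lambda=\Z[\beta^{-1}]$ contains $\Z[\beta]$ and is dense in~$\R$, and $\{(t,\delta(t)):t\in\Lambda\}$ is a lattice in $\R\times H$; see e.g.~\cite{MS}.

A \emph{past} of $x\in I$ is a sequence $(x_n)_{n\ge0}$ in $I$ with $x_0=x$ and $Tx_{n+1}=x_n$.
Its digits $e_n=\theta x_{n+1}-x_n$ are bounded integers, and $\theta^nx_n=x+\sum_{j<n}e_j\theta^j$.
For $s\in\R$ and $x\in I\cap(s+\Lambda)$, set
\[
\mathcal R_s(x)=\Big\{\delta(x-s)+\sum_{j\ge0}e_j\,\delta(\theta^j):\ (e_j)\text{ is the digit sequence of a past of }x\Big\}.
\]
These \emph{tiles} are compact and form a locally finite family~$\mathcal T_s$.
(Restricting $T$ to the support of its invariant measure, as in~\cite{KS,Hej}, changes them by null sets only.)
We say that $T$ has \emph{covering degree}~$m$ if, for each~$s$, almost every point of $H$ lies in exactly $m$ tiles of~$\mathcal T_s$.
There is a compact set $B\subset H$ such that the point $h\in\mathcal R_s(x)$ given by a past $(x_n)$ satisfies
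\begin{equation}\label{e:approx}
h\in\delta(\theta^nx_n-s)+\theta^nB\quad\text{for all }n\ge0.
\end{equation}

A \emph{cylinder} of rank $n$ is a set of points having the same first $n$ digits.
It is an interval, possibly a point, on which $T^n$ is affine with slope~$\theta^n$.
The following estimate is standard.

\begin{lemma}\label{l:count}
There are $C>0$ and $\lambda<\beta$ such that each interval $J\subset I$ meets at most $C(\beta^n|J|+\lambda^n)$ cylinders of rank~$n$.
\end{lemma}

\begin{proof}
Let $P_n$ be the number of these cylinders, and choose $q$ with $\beta^q>3$.
A short interval meets at most three cylinders of rank~$q$, hence an interval of length $L$ meets at most $3+C'L$ of them.
Applying this to the images under $T^n$ of the $P_n$ pieces of~$J$ gives $P_{n+q}\le3P_n+C'\beta^n|J|$, and we can take $\lambda=3^{1/q}$.
\end{proof}

Two points $x,y\in\T$ \emph{merge}, written $x\sim y$, if $T^nx=T^ny$ for some~$n$.
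This is an equivalence relation.
A tuple is \emph{apart} if no two of its entries merge.
We consider the coincidence property
\begin{equation}\tag{C}
\text{for each }t\in\Z[\beta],\text{ we have }x\sim x+t\text{ for almost all }x\in\T.
\end{equation}
If (C) holds, then it holds for all $t\in\Lambda$, because $T^n(x+t)-T^nx\in\Z[\beta]$ when $\beta^nt\in\Z[\beta]$.

\begin{proposition}\label{p:tiling}
\begin{enumerate}
\item Let $t_1,\dots,t_k\in\Z[\beta]$ be such that $(x+t_1,\dots,x+t_k)$ is apart for almost all $x$ in an open interval~$J$.
If $k=1$ or $\theta>0$ or $s\notin\bigcup_{n\in\Z}\theta^n(\ell+\Lambda)$, then each point of $H$ lies in at least $k$ tiles of~$\mathcal T_s$.
\item If \textup{(C)} holds, then $T$ has covering degree~$1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $h\in H$.
Since the lattice is cocompact and $\Lambda$ is dense in $\R$, there is a compact set $B'\subset H$ such that, for each~$n$, some $y\in J\cap(\theta^{-n}s+\Lambda)$ satisfies $\delta(y-\theta^{-n}s)\in\theta^{-n}h+B'$.
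The $k$ points $T^n(y+t_i)$ are distinct.
Indeed, a coincidence would persist on a right neighbourhood of~$y$, by right continuity if $\theta>0$, and because the orbits avoid the cut if $s\notin\bigcup_n\theta^n(\ell+\Lambda)$.
As $T$ is onto, \eqref{e:approx} shows that the tiles of these $k$ points meet $h+\theta^nB''$, with a compact set $B''$ independent of~$n$.
For large~$n$ they contain~$h$, since the tiles are closed and $\mathcal T_s$ is locally finite.

2. The tiles cover $H$ by item~1.
Let $x\ne y$, and let $h\in\mathcal R_s(x)\cap\mathcal R_s(y)$ be given by the pasts $(x_n)$ and~$(y_n)$.
Then $y_n-x_n\in\Lambda\cap(-1,1)$ and $\delta(y_n-x_n)\in B-B$, so that $y_n-x_n$ lies in a fixed finite set~$F$.
For $n\ge N$, the point $x_n$ thus belongs to
\[
U_N=\{u\in I:\ u+t\in I\text{ and }T^Nu\ne T^N(u+t)\text{ for some }t\in F\}.
\]
By~\eqref{e:approx}, $\mathcal R_s(x)\cap\mathcal R_s(y)$ is covered by $\#(U_N\cap T^{-n}x)$ translates of~$\theta^nB$.
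The set $U_N$ is a finite union of intervals, and a cylinder of rank $n$ contains at most one point of~$T^{-n}x$.
Letting $n\to\infty$ in Lemma~\ref{l:count}, we get $\mu(\mathcal R_s(x)\cap\mathcal R_s(y))\le C\mu(B)\,|U_N|$.
By~(C), $|U_N|$ tends to~$0$.
\end{proof}

\section{Coincidence}\label{sec:coincidence}
We let $T$ act on $k$-tuples by
\[
S(x_1,\dots,x_k)=\begin{cases}(Tx_1,\dots,Tx_k)&\text{if }\theta>0,\\ (Tx_k,\dots,Tx_1)&\text{if }\theta<0.\end{cases}
\]
A \emph{circle} is a set $\{(x+t_1,\dots,x+t_k):x\in\T\}$ with $t_1,\dots,t_k\in\Z[\beta]$, measured by the parameter~$x$.
At most $k$ of its points have an entry at the cut.
An arc that avoids these points is stretched by the factor $\beta$ and wrapped onto a circle by~$S$.

The forward images of a circle lie in finitely many circles.
Indeed, a difference $\Delta_n=T^n(x+t_i)-T^n(x+t_j)$ lies in $\Z[\beta]\cap(-1,1)$, and its other conjugates are bounded because $\Delta_{n+1}-\theta\Delta_n$ is a bounded integer.
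The first part of the next lemma is a familiar property of piecewise expanding maps, cf.~\cite{LY}.

\begin{lemma}\label{l:arcs}
Let $E$ be a measurable subset of the union of all circles in $\T^k$, with $S(E)\subset E$ up to a null set.
Assume that $E$ has positive measure in a circle~$\mathcal C$.
Then $E$ contains almost all of an arc in one of the finitely many circles met by the forward images of~$\mathcal C$.
If $\beta>k+1$, then $E$ contains almost all of one of these circles.
\end{lemma}

\begin{proof}
The cylinders of rank $n$ of the $k$ entries divide $\mathcal C$ into at most $C'\beta^n$ arcs of length at most~$\beta^{-n}$.
Fix $\eta>0$ with $C'\eta<|E\cap\mathcal C|$.
The arcs shorter than $\eta\beta^{-n}$ have total length at most~$C'\eta$.
Hence some density point of $E\cap\mathcal C$ lies, for infinitely many~$n$, in an arc of length at least~$\eta\beta^{-n}$.
The map $S^n$ sends this arc affinely onto an arc of length at least~$\eta$, in which the proportion of $E$ tends to~$1$.
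A limit of a subsequence of these arcs is almost contained in~$E$.

An arc of length $L$ splits into at most $k+1$ pieces on which $S$ is affine, so its image contains a circle or an arc of length $\beta L/(k+1)$.
Iterating this proves the second statement.
\end{proof}

With $k=1$, the last argument shows that each arc has an image equal to $\T$ when $\beta>2$.

For $k=2$, write $\mathcal C(t)=\{(x,x+t):x\in\T\}$; this circle depends only on $t\bmod 1$.
If $|t|<1$, then both $x$ and $x+t$ lie in $I$ for $x$ in an interval of length $1-|t|$.
Therefore
\begin{equation}\label{e:move}
S(\mathcal C(t))\supset\mathcal C(\beta t)\quad\text{for all }t\in\Z[\beta]\text{ with }|t|\le1-1/\beta.
\end{equation}
We combine this with the following observation.

\begin{lemma}\label{l:group}
Let $G$ be a group with $\Z\subsetneq G\subset\Z[\beta]$, and $f:G\to\T$ a homomorphism with $f(1)=0$.
If $\beta t\in G$ and $f(\beta t)=f(t)$ for all $t\in G$ with $|t|\le1-1/\beta$, then $G=\Z[\beta]$ and $f=0$.
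\end{lemma}

\begin{proof}
The group $G$ contains $1$ and an irrational number.
Hence it is dense in $\R$ and generated by its elements of absolute value at most $1-1/\beta$.
We get $\beta t\in G$ and $f(\beta t)=f(t)$ for all $t\in G$, thus $\beta^j\in G$ and $f(\beta^j)=0$ for all $j\ge0$.
\end{proof}

To prove Theorem~\ref{t:gap}, we compare maximal tuples that are apart and differ in few entries.
Tuples that differ in a single entry were used in this way by Barge and Diamond~\cite{BD,Bar} and by Trahtman~\cite{Tra}.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
By Proposition~\ref{p:tiling}, we can assume that (C) fails; in particular $\beta\notin\Z$.
Consider the integers $k$ for which the tuples that are apart have positive measure in some circle in~$\T^k$.
If one of them is at least $\beta-1$, we conclude by Lemma~\ref{l:arcs} and Proposition~\ref{p:tiling}.
Suppose then that the largest one, $M$, is less than $\beta-1$.

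By Lemma~\ref{l:arcs}, there are $t_1,\dots,t_M\in\Z[\beta]$ such that $(x+t_1,\dots,x+t_M)$ is apart for almost all $x\in\T$.
By the maximality of~$M$, the coset $x+\Z[\beta]$ meets exactly $M$ classes of $\sim$ for almost all~$x$.
For $x\in\R$, let $y_i(x)=T(x/\theta+t_i)$.
The tuples $(y_i(x))_i$ and $(y_i(x-1))_i$ have their entries in $x+\Z[\beta]$, and they are apart for almost all~$x$.
Hence both contain one point of each of the $M$ classes.
Writing $[y]$ for the class of~$y$, we obtain
\begin{equation}\label{e:classes}
\sum_{i=1}^M\big([y_i(x)]-[y_i(x-1)]\big)=0\quad\text{for almost all }x\in\R,
\end{equation}
in the free abelian group on the classes.

The point $x/\theta+t_i$ is at the cut for $x\in P_i=\theta(\ell-t_i)+\beta\Z$, and the sets $P_i$ are disjoint.
If $[x-1,x]$ does not meet $P_i$, then $y_i(x)=y_i(x-1)$.
If $x=p+v$ with $p\in P_i$ and $0<v<1$, then the $i$-th term of \eqref{e:classes} equals $\varepsilon\,\omega(v)$, where
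\[
\omega(v)=[\theta\ell+v]-[\theta\ell+\theta+v].
\]
Setting $\omega=0$ outside $(0,1)$ and $P=\bigcup_iP_i$, we get $\sum_{p\in P}\omega(x-p)=0$ almost everywhere.

As $M<\beta$, there is $p_0\in P$ with $P\cap[p_0-1,p_0)=\emptyset$.
Let $p_0+\gamma$ be the next element of~$P$.
Suppose that $\{v:\omega(v)\ne0\}$ has positive measure, and let $v_0$ be its essential infimum.
For almost all $x\in(p_0+v_0,p_0+v_0+\gamma)$, all the terms $\omega(x-p)$ with $p\ne p_0$ vanish.
Hence $\omega=0$ almost everywhere on $(v_0,v_0+\gamma)$, contradicting the choice of~$v_0$.
Therefore $x\sim x+\theta$ for almost all $x\in\T$.

The group $G=\{t\in\Z[\beta]:x\sim x+t\text{ for almost all }x\}$ thus contains $1$ and~$\theta$.
By \eqref{e:move} and Lemma~\ref{l:group} with $f=0$, it equals~$\Z[\beta]$.
This means that (C) holds, a contradiction.
\end{proof}

From now on, $x^d-b_1x^{d-1}-\dots-b_d$ is the minimal polynomial of~$\beta$, and we can assume that $d\ge2$.
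The numbers
\[
r_j=\beta^j-b_1\beta^{j-1}-\dots-b_j=\frac{b_{j+1}}{\beta}+\dots+\frac{b_d}{\beta^{d-j}}\qquad(0\le j\le d)
\]
satisfy $r_0=1$, $r_d=0$ and $\beta r_j=r_{j+1}+b_{j+1}$ for $j<d$.
Moreover, $r_0,\dots,r_{d-1}$ is a basis of $\Z[\beta]$, and
\[
Q(z):=\prod_{i=2}^d(1-\beta_iz)=\sum_{j=0}^{d-1}r_jz^j.
\]
In this basis, \eqref{e:move} lets us run a shift radix system with any rounding whose error is at most $1-1/\beta$.
We round almost towards zero and use an energy estimate known from the theory of digital filters~\cite{CMP}.

\begin{proof}[Proof of Theorem~\ref{t:classes}\,\textup{(a)}]
If $b_1\ge2+\sum_{i\ge2}|b_i|$, then
\[
\sum_{j=1}^{d-1}|r_j|\le\sum_{i=2}^d|b_i|\,\frac{1-\beta^{1-i}}{\beta-1}\le\frac{b_1-2-|\beta-b_1|}{\beta-1}\le1-\frac1{\beta-1},
\]
which gives $\operatorname{Re}Q(z)>1/\beta$ for $|z|=1$.

Now let $\kappa=\min_{|z|=1}\operatorname{Re}Q(z)>1/\beta$, and suppose that (C) fails.
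By Lemma~\ref{l:arcs}, almost all pairs in some circle $\mathcal C(t)$ are apart.
Write $t\equiv\sum_{j=1}^{d-1}r_jz_{-j}\pmod 1$ with $z_{-j}\in\Z$, and define for $n\ge0$
\[
y_n=-\sum_{j=1}^{d-1}r_jz_{n-j},\qquad z_n=\operatorname{sgn}(y_n)\,\big\lfloor|y_n|+1/\beta\big\rfloor,\qquad v_n=z_n-y_n.
\]
Then $v_0\equiv t$ and $v_{n+1}\equiv\beta v_n\pmod1$, and we have
\[
|v_n|\le1-1/\beta,\qquad z_nv_n\le|z_n|/\beta\le z_n^2/\beta.
\]
By \eqref{e:move}, almost all pairs in $\mathcal C(v_n)$ are apart, hence $v_n\ne0$ for all~$n$.
On the other hand, Parseval's identity gives
\[
\frac1\beta\sum_{n=0}^Nz_n^2\ \ge\ \sum_{n=0}^Nz_nv_n\ =\sum_{\substack{0\le m\le n\le N\\ n-m<d}}r_{n-m}z_mz_n+O(1)\ \ge\ \kappa\sum_{n=0}^Nz_n^2+O(1),
\]
where the error consists of the finitely many terms containing some $z_m$ with $m<0$.
Thus $\sum z_n^2<\infty$, so that $z_n=0$ and $v_n=0$ for large~$n$, a contradiction.
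\end{proof}

\section{Descending coefficients}\label{sec:descending}
In this section, $b_1\ge\dots\ge b_d\ge1$.
By Brauer~\cite{Bra}, each such polynomial is the minimal polynomial of a Pisot number, so this includes the bases in Theorem~\ref{t:bonacci}.
The numbers $w_j=r_{j-1}-r_j$, $1\le j\le d$, are positive and form a basis of~$\Z[\beta]$, with
\begin{equation}\label{e:w}
w_1+\dots+w_d=1,\qquad \beta w_j\equiv w_{j+1}\ (j<d),\qquad\beta w_d\equiv0\pmod1.
\end{equation}
Let $W=\{\sum_jz_jw_j:z_1,\dots,z_d\in\{0,1\}\}$.
This set corresponds to the witnesses with alternating signs in~\cite{ABPT}; for $d$-bonacci numbers, it appears in~\cite{BCK,Hej}.

For $x\in I$ and $g=\sum_{j=1}^dc_{-j}w_j\in\Z[\beta]$, define $g_n$ and the integers $c_n=c_n(x,g)$, $n\ge0$, by
\[
g_n=\sum_{j=1}^dc_{n-j}w_j,\qquad c_n=\varepsilon^n\lfloor T^nx+\varepsilon^ng_n-\ell\rfloor.
\]

\begin{lemma}\label{l:letters}
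For $x\in I$, $g,g'\in\Z[\beta]$ and $n\ge0$, we have
\begin{gather}
T^n(x+g)-T^nx=\varepsilon^n(g_n-c_n),\label{e:diff}\\
c_n(x,g+g')=c_n(x,g)+c_n(x+g,g'),\quad c_n(x,1)=1,\quad c_{n+1}(x,g)=\varepsilon\,c_n(Tx,\varepsilon g_1).\label{e:cocycle}
\end{gather}
If $g\in W$, then all $c_n$ are $0$ or $1$, and $x\sim x+g$ if and only if $d$ consecutive ones are equal.
\end{lemma}

\begin{proof}
If $T^n(x+g)\equiv T^nx+\varepsilon^ng_n\pmod1$, then \eqref{e:diff} holds by the definition of~$c_n$, and \eqref{e:w} gives
\[
\beta(g_n-c_n)=\beta\sum_{j=1}^d(c_{n-j}-c_n)w_j\equiv\sum_{j=1}^{d-1}(c_{n-j}-c_n)w_{j+1}=g_{n+1}-c_n\pmod1.
\]
This proves \eqref{e:diff} by induction.
So $c_n=\sum_jc_{n-j}w_j-\varepsilon^n(T^n(x+g)-T^nx)$, and \eqref{e:cocycle} follows by induction as well.
Finally, $g_n\in[0,1]$ implies $c_n\in\{0,1\}$, and an element of $W$ is an integer if and only if all its coordinates are equal.
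\end{proof}

The mean value of the $c_n$ is an additive invariant of pairs, to which we can apply Lemma~\ref{l:group}.

\begin{proof}[Proof of Theorem~\ref{t:classes}\,\textup{(b)}]
For each $g\in\Z[\beta]$, the functions $c_n(\cdot,g)$ are uniformly bounded, by \eqref{e:cocycle} and since $W$ generates~$\Z[\beta]$.
Choose a sequence of integers $N$ along which $\frac1N\sum_{n<N}c_n(\cdot,g)$ has a weak-$*$ limit $\varphi(\cdot,g)$ in $L^\infty(\T)$, for all~$g$.
By~\eqref{e:cocycle}, $\psi(x,x+g)=\varphi(x,g)\bmod1$ is well defined almost everywhere on each circle, and
\[
\psi(x,z)=\psi(x,y)+\psi(y,z),\qquad\psi(Tx,Ty)=\varepsilon\,\psi(x,y)
\]
hold almost everywhere.
For the second identity, note that $T$ is piecewise affine and that $g_1$ is a piecewise constant function of~$x$.
It follows that $\psi\circ S=\psi$.

Suppose that (C) fails.
Then, for some $g\in W$, the pairs that are apart have positive measure in~$\mathcal C(g)$.
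For these pairs, any $d$ consecutive $c_n$ include a $0$ and a~$1$.
Hence $\frac1d\le\varphi\le1-\frac1d$ almost everywhere on them, and $\psi\ne0$.

For each $m\ge1$, there is an arc $A\subset\T$ of length $1/m$ such that the $S$-invariant set of pairs that are apart and satisfy $\psi\in A$ has positive measure in~$\mathcal C(g)$.
By Lemma~\ref{l:arcs}, this set contains almost all of a circle $\mathcal C(t)$, with $t\notin\Z$.
The same circle occurs for infinitely many~$m$, and $\psi$ is almost everywhere constant on it.

Let $G$ be the set of $t\in\Z[\beta]$ such that $\psi$ is almost everywhere equal to a constant $f(t)$ on~$\mathcal C(t)$.
By additivity, $G$ is a group and $f$ is a homomorphism with $f(1)=0$, and we have seen that $G\ne\Z$.
Now \eqref{e:move} and Lemma~\ref{l:group} give $\psi=0$ almost everywhere on all circles, a contradiction.
\end{proof}

The bases in Theorem~\ref{t:bonacci} can be smaller than~$3$, so that we cannot count on whole circles.
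Instead, we prescribe the orbit of~$x$.
By Lemmas~\ref{l:arcs} and~\ref{l:letters}, and since $W=1-W$ generates $\Z[\beta]$, (C) holds as soon as
\begin{equation}\label{e:dense}
|\{x\in J:x\sim x+g\}|>0\quad\text{for all }g\in W\text{ and all arcs }J.
\end{equation}
Let $u_n=\ell+1-T^nx$ if $\varepsilon^n=1$, and $u_n=T^nx-\ell$ if $\varepsilon^n=-1$.
For $g\in W$, we have
\begin{equation}\label{e:rule}
c_n=1\ \text{ if }\ u_n<g_n,\qquad c_n=0\ \text{ if }\ u_n>g_n,
\end{equation}
and $c_n=1$ also for $u_n=g_n$ when $\varepsilon=1$.

\begin{proof}[Proof of Theorem~\ref{t:bonacci}, item~1]
We have $2\le a<\beta<a+1$, $w_d=a/\beta$ and $w_{d-1}=a/\beta^2$.
By~\eqref{e:rule},
\[
u_n<a/\beta\ \Rightarrow\ c_n\ge c_{n-d},\qquad u_n<a/\beta^2\ \Rightarrow\ c_n\ge\max(c_{n-d},c_{n-d+1}).
\]
Let $J$ be an arc, and choose $m$ with $T^mJ=\T$.
We impose the conditions
\[
u_n<a/\beta\quad(m\le n\le m+4d^2),\qquad u_{m+j(2d-1)}<a/\beta^2\quad(0\le j<2d).
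\]
If $g_m=0$, the pair has merged.
Otherwise, one of $c_{m-d},\dots,c_{m-1}$ equals~$1$.
By the first condition, a $1$ is repeated throughout its residue class modulo~$d$.
By the second, it is passed at time $m+j(2d-1)$ from the class $m-j+1$ to the class $m-j$.
As $j$ runs twice through all classes, we end with $d$ consecutive $1$'s, hence $x\sim x+g$.

It remains to satisfy the conditions on a subset of $J$ of positive measure; we ignore finite sets.
Let $A_n$ and $B_n$ be the intervals of values of $T^nx$ with $u_n<a/\beta$ and $u_n<a/\beta^2$ respectively.
Since $a\ge2$, each point of $\T$ has two preimages at distance $1/\beta<1/2$ in~$A_n$.
The complement of $TB_n$ is an arc of length $1-a/\beta<1/\beta$, which cannot contain two such points.
Therefore
\[
TA_n=\T\qquad\text{and}\qquad T(A_{n+1}\cap TB_n)=\T.
\]
No two consecutive times carry the second condition.
By induction, the points of $J$ that satisfy all conditions are mapped onto $\T$ by an iterate of~$T$, which proves~\eqref{e:dense}.
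\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bonacci}, item~2]
Now $\theta=\beta<2$ and $w_j=\beta^{j-d-1}=\beta^{j-1}(2-\beta)$.
The iterates of $T$ are right continuous, so \eqref{e:dense} only requires that the points $x$ with $x\sim x+g$ are dense.
Note that each arc is expanded until it contains the cut in its interior.

Let first $d=2$.
For a pair that is apart, the $c_n$ alternate, so they are determined by~$g$.
But $c_n$ changes when $T^nx$ crosses the cut.
This proves~\eqref{e:dense}, and the covering degree is $1=d-1$ for all~$\ell$.

Let $d\ge3$.
The translation by $\frac1{\beta-1}$ conjugates $T_{\beta,\ell}$ to $T_{\beta,\ell+1/(\beta-1)}$ and adds $1$ to all digits, so it only translates and relabels the families~$\mathcal T_s$.
We can thus assume that $-1<\ell\le\frac{2-\beta}{\beta-1}$, and we consider four ranges.

\begin{enumerate}
\item $0<\ell\le\frac{2-\beta}{\beta-1}$:
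Let $\gamma=2-\beta-(\beta-1)\ell\in[0,w_1)$.
Then $u_{n+1}=\beta u_n+\gamma$ whenever this number is at most~$1$.
If $u_m>0$ is small enough, we get $u_m<w_1$ and $u_{m+j}<w_1+\dots+w_j$ for $1\le j<d$.
Unless $g_m=0$, \eqref{e:rule} gives successively $c_m=\dots=c_{m+d-1}=1$.
Each arc contains points with arbitrarily small $u_m$ for some~$m$, hence \eqref{e:dense} holds.

\item $\frac1\beta-1<\ell\le0$:
Let $\eta=\ell+1>1/\beta$. We have $0,1/\beta\in I$ and $T(1/\beta)=T(0)=0$.

We claim that the points which are eventually mapped to $0$ are dense.
Otherwise, let $O\subset\T$ be the complement of their closure, and let $K$ be a longest component of~$O$.
Since $T(O\setminus\{\ell\})\subset O$, the arc $K$ contains the cut.
Let $L$ and $R$ be the lengths of its parts to the left and to the right of the cut.
The left part lies in $(1/\beta,\eta)$, so its image lies in $(0,\eta)$ and avoids the cut.
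Hence $O$ contains arcs of lengths $\beta^2L$ and~$\beta R$.
This gives $|K|=L+R\le(\beta^{-2}+\beta^{-1})\,|K|$, which is false for $d\ge3$.

Call $g\in W$ \emph{good} if $x\sim x+g$ for arbitrarily small $x\ge0$.
By the claim and right continuity, it suffices to show that all $g\in W$ are good.
Also by right continuity, $g$ is good if there are arbitrarily small $x\ge0$ such that, for some~$n$, $T^nx=0$ and $g_n$ is good.

For $x=0$, we have $c_n=1$ if and only if $g_n\ge\eta$.
As $1-w_d<1/\beta<\eta$, this implies $c_n\le c_{n-d}$, so the sequence $(c_n)$ is eventually $d$-periodic.
We can therefore restrict to those $g$ for which $c_n^*=c_n(0,g)$, $n\ge-d$, is $d$-periodic.
We use downward induction on the number of $1$'s in the period.
If $(c_n^*)$ is constant, then $g$ is good.
Otherwise $c_n^*=1$ and $c_{n+1}^*=0$ for some $n\ge0$, hence
\[
\eta\le g_n\le1-\beta^{-2}<\beta^{-1}+\beta^{-2}.
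\]
Choose an arbitrarily large $m$ with $c_m^*=0$ and $c_{m+1}^*=1$, and let $x=\beta^{-m-1}$.
The orbit of $x$ is non-negative, so $c_n=c_n(x,g)\ge c_n^*$ for all~$n$, by induction.
In particular, $c_n=1$ for all $n\equiv m+1\pmod d$.
We get $T^mx+g_m\ge\beta^{-1}+\beta^{-2}>\eta$, thus $c_m=1$.
Moreover, $c_n=c_{n+1}=1$ implies that $g_{n+d}\ge\beta^{-1}+\beta^{-2}$ and $c_{n+d}=1$.
Hence $c_{m+jd}=1$ for all $j\ge0$.
Since $T^{m+1}x=0$, the sequence $(c_n)$ becomes $d$-periodic, with more $1$'s in its period than~$(c_n^*)$.
Therefore $g$ is good.

\item $-1<\ell<-\frac1\beta$:
Outside a countable set, $x\mapsto-x$ conjugates $T$ to $T_{\beta,-\ell-1}$, which satisfies (C) by case~2.

\item $-\frac1\beta\le\ell\le\frac1\beta-1$:
We use the conjugacy that Hejda~\cite[Lemma~1]{Hej} gave for $\ell=-\frac12$.
Let $\chi$ be the indicator function of $[\ell,0)$.
As $\beta I\subset[-1,1)$, the digit of $x$ is $\chi(Tx)-\chi(x)$.
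The bijection $\rho:I\to[0,1)$, $x\mapsto x+\chi(x)$, thus satisfies
\begin{equation}\label{e:rho}
\rho(Tx)=\beta\rho(x)-(\beta-1)\chi(x).
\end{equation}
Hence, for $y-x\in\Lambda$, the residue of $\rho(y)-\rho(x)$ in $\Lambda/(\beta-1)\Lambda\simeq\Z/(d-1)\Z$ does not change when $T$ is applied to both points.
Choose small positive $t_1,\dots,t_{d-1}\in\Z[\beta]$ representing all residues.
Then $(x+t_1,\dots,x+t_{d-1})$ is apart for small $x>0$, and each point of $H$ lies in at least $d-1$ tiles, by Proposition~\ref{p:tiling}.

By~\eqref{e:rho}, $\frac{\rho}{\beta-1}$ conjugates $T$ to the map on $[0,\frac1{\beta-1})$ that sends $y$ to $\beta y$ for $y<\frac{\ell+1}{\beta-1}$, and to $\beta y-1$ otherwise.
Each orbit of this map, except that of~$0$, enters the invariant interval $[\ell',\ell'+1)$, where
\[
\ell'=\frac{\beta(\ell+1)}{\beta-1}-1\in\Big[0,\frac{2-\beta}{\beta-1}\Big].
\]
On this interval the map is $T_{\beta,\ell'}$, which satisfies (C) by cases 1 and~2.
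So almost all pairs with residue $0$ merge under~$T$.
If $(x,y)$ has residue~$0$, then so have the pairs $(x_n,y_n)$ in any two pasts of $x$ and~$y$.
We can thus repeat the proof of item~2 of Proposition~\ref{p:tiling}, admitting only pairs $(u,u+t)$ with residue $0$ in the definition of~$U_N$.
This set is still a finite union of intervals, and we obtain $\mu(\mathcal R_s(x)\cap\mathcal R_s(y))=0$ for $x\ne y$ with residue~$0$.
Hence almost every point lies in at most $d-1$ tiles. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
If $\beta>2$ and $-1<\ell<0$, then \textup{(C)} also gives weak finiteness: for each $x\in\Lambda\cap(\ell,\ell+1)$, there are arbitrarily small $y$ such that both $y$ and $x+y$ have finite expansions.
Indeed, the set $\{y:y\sim x+y\}$ contains intervals arbitrarily close to~$0$, and each interval contains a point that is eventually mapped to~$0$.
This applies to the symmetric and to the $(-\beta)$-expansions, for all bases in Theorem~\ref{t:classes} and in item~1 of Theorem~\ref{t:bonacci}.

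We have not treated the slope $-\beta$ for $d$-bonacci numbers, and we do not know whether the covering degree is $1$ for all Pisot numbers $\beta>2$.
The $d$-bonacci numbers show that $2$ could not be replaced by a smaller constant.
\end{remark}

\end{document}
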